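\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spw}{{\mathrm{Sp}\otimes\omega}}
\newcommand{\Mod}{\mathrm{Mod}^{\mathrm{lfin}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
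\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\hS}{\widehat{S}}

\title{The quiver of the $3$-adic Steinberg block and the categorical local Langlands correspondence for $\GL_2(\Q_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dowd's theorem that the algebra governing the Steinberg block of $\GL_2(\Q_3)$ is the derived endomorphism algebra of a maximal Cohen--Macaulay sheaf on a stack of Galois representations. Composing arrows in the $\Ext^1$-quiver of the block produces two $2\times 2$ matrices of functions on the stack. Their determinants are the equations of the stack and their images are the non-free summands of the sheaf. The resulting periodic resolutions compute the endomorphisms and the higher Ext groups together.
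\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $G=\GL_2(\Q_p)$, and let $\cO$ be the ring of integers in a finite extension of $\Q_p$. For $p\geq5$, Johansson, Newton and Wang-Erickson \cite{JNW} embed the derived category of locally finite smooth $\cO$-representations of $G$ with fixed central character into ind-coherent sheaves on a stack of two-dimensional Galois representations. They work one block at a time. A block is a category of modules over an algebra $\tE$, and the task is to find a sheaf on the matching component $\fX$ of the stack whose derived endomorphism algebra is $\tE^{\op}$.

The Steinberg block is the difficult one. It contains characters, which Colmez's functor kills, so the universal vector bundle $\fV$ accounts for only a corner $\tE'$ of $\tE$. For $p\geq5$ the missing summand of the sheaf is written down in \cite{JNW}, and its endomorphisms are compared with Pa\v{s}k\={u}nas's presentation of $\tE$ in \cite{Pas13}. Dotto, Emerton and Gee \cite[\S3.6]{DEG} later described the same sheaf by a tensor product over $\tE'$. Dowd \cite{Dowd} showed that this description also works for $p=3$, where the block has four irreducible objects and the results of \cite[\S10]{Pas13} do not apply. The purpose of this paper is to give a simpler proof of that theorem.

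\subsection{Main results}

Let $p=3$ and let $\fB=\{1,\omega,\Sp,\Spw\}$ be the Steinberg block with trivial central character. Write $P_\pi$ for the projective envelope of the Pontryagin dual of $\pi\in\fB$, and put
\[
P=\bigoplus_{\pi\in\fB}P_\pi,\qquad P'=P_\Spw\oplus P_\Sp,\qquad \tE=\End(P),\qquad \tE'=\End(P').
\]
Let $\fX$ be the algebraized stack of Galois representations with residual pseudorepresentation $\omega\oplus1$ and cyclotomic determinant, and let $R$ be the pseudodeformation ring. By work of Pa\v{s}k\={u}nas and Tung, $\tE'$ acts on $\fV$ from the right.

\begin{theorem}[{\cite[Theorem 1.2.1]{Dowd}}]\label{thm:main}
Let $\fW$ be the quotient of $\fV\otimes_{\tE'}\Hom(P,P')$ by its $R$-torsion. Then $\fW$ is a maximal Cohen--Macaulay sheaf on $\fX$, and:
\begin{enumerate}[(a)]
\item precomposition defines an isomorphism of $R$-algebras $\tE^{\op}\to\End_\fX(\fW)$;
\item $\Ext^i_\fX(\fW,\fW)=0$ for all $i>0$.
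\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{thm:end}. The other assertions are Theorem \ref{thm:ext}.
\end{proof}

The sheaf $\fW$ is the one called $\fW_{\mathrm{tf}}$ in \cite{Dowd}, and the map in (a) is the one considered there.

The idea of the proof is as follows. In the $\Ext^1$-quiver of $\fB$, two arrows $\alpha,\beta$ enter the vertex $P_1$ and two arrows $\gamma_0,\gamma_1$ leave it. Their other ends are summands of $P'$, so the entries of
\[
\Phi=\begin{pmatrix}\gamma_0\alpha&\gamma_1\alpha\\ \gamma_0\beta&\gamma_1\beta\end{pmatrix}
\]
lie in $\tE'$ and can be read as functions on the Galois side. The summand of $\fW$ attached to $P_1$ is the image of $\Phi$. The fact that $R$ acts centrally on $P_1$ forces $\det\Phi=0$. A count of generators and relations shows that this equation, together with its analogue for $P_\omega$, defines $\fX$ near its closed point. Thus $\Phi$ is half of a matrix factorization, and the associated periodic complex is exact in both directions. Exactness on one side gives (b). Exactness at the next term gives the surjectivity in (a).

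\begin{corollary}\label{cor:main}
There is a fully faithful functor $\cD(\Mod_{G/Z}(\cO)^{\fB})\to\IndCoh(\fX)$. The same holds for every Steinberg block of $\GL_2(\Q_3)$, with any central character.
\end{corollary}

\begin{proof}
See Theorem \ref{thm:embedding}.
\end{proof}

These are the blocks to which the arguments of \cite{JNW} do not extend at $p=3$; see \cite[\S5.3]{Dowd}. The other blocks do not involve Theorem \ref{thm:main}, and we do not revisit them.

\subsection{Relation to earlier work}

The proof in \cite{Dowd} starts from B\"ockle's presentation of a Demu\v{s}kin group and derives equations and depth estimates for the deformation rings. It then uses derived ordinary parts to resolve parabolic inductions, proves that each $\Hom(P_\tau,P_\pi)$ is torsion-free of rank one over $R$, embeds $\tE$ in a matrix algebra, and bounds the depths of some of these Hom modules. Part (a) follows by an extension argument, and part (b) is a separate calculation. Our proof of (a) uses none of these steps; it follows from the calculation that proves (b).

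We quote four things, all from sources that \cite{Dowd} also relies on: the description of $\fX$ as a quotient stack (Proposition \ref{prop:moduli}), the ring-theoretic properties of framed deformation rings \cite{BIP} (Theorem \ref{thm:BIP}), the dimensions of $\Ext^1$ between irreducible representations \cite{Pas10} (Proposition \ref{prop:ext1}), and the results of \cite{PT} (Theorem \ref{thm:PT}). From \cite{BIP} we take the main theorem with fixed determinant, whereas \cite{Dowd} takes its consequence that $R$ is a domain. No result of \cite{Dowd} is used.

Several ideas are borrowed. The definition of $\fW$ comes from \cite{DEG} and \cite{Dowd}. Maps like $\alpha,\beta,\gamma_i$ occur in \cite[\S10.5]{Pas13} and \cite[\S3]{Dowd}, and a determinantal relation appears in the former for $p\geq5$. Matrix factorizations are due to Eisenbud \cite{Eis}. Their use for part (b), including the degree argument in Theorem \ref{thm:ext}, follows \cite[\S3.5]{JNW} and \cite[\S4.3]{Dowd}. What we add is that the quiver itself supplies the factorization and the equations of $\fX$, and that the factorization also proves (a).

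\subsection{Outline}

In \S2 we collect the facts about $\fX$ that we need. In \S3 we pass from the quiver to equations for $\fX$. Theorem \ref{thm:main} is proved in \S4, and \S5 contains the formal deduction of Corollary \ref{cor:main}.

\subsection{Notation and conventions}

From now on $p=3$. The ring $\cO$ has uniformizer $\varpi$ and residue field $k$. We write $Z$ for the center of $G$, $\Gamma$ for the absolute Galois group of $\Q_3$, $\varepsilon$ for the cyclotomic character and $\omega$ for its reduction. Characters of $\Gamma$ are viewed as characters of $G$ through class field theory and the determinant. For a graded module $M$ we put $M(i)_d=M_{i+d}$. Quasicoherent sheaves on $[\Spec S/\mathbb{G}_m]$ are identified with graded $S$-modules, so that $\Hom_\fX$ consists of maps of degree $0$ and each $S(i)$ is projective. We use $\cD$ for derived $\infty$-categories.

\section{Galois deformation theory}

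\subsection{The moduli stack}

Let $(R,\fm)$ be the universal deformation ring of the pseudorepresentation of $\bar\rho=\omega\oplus1$ with determinant $\varepsilon$, and let $E$ be the universal Cayley--Hamilton algebra. The stack $\fX$ classifies rank two vector bundles with trivialized determinant and an action of $E$ that induces the universal pseudorepresentation.

The algebra $E$ is finite over $R$, and $\bar\rho$ identifies its quotient by the radical with $k\times k$. Choose nonzero idempotents $e_1,e_2\in E$ with sum $1$, and order the summands of $\bar\rho$ accordingly. This section applies to any such choice; we make a particular one in \S\ref{sec:PT}. A representation $E\to M_2(C)$ over an $R$-algebra $C$ is \emph{adapted} if it induces the universal pseudorepresentation and sends $e_1,e_2$ to the standard diagonal idempotents.

\begin{proposition}[{\cite[\S1.3]{BC}, \cite{WE}, \cite[Theorem 2.3.2]{JNW}}]\label{prop:moduli}
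Adapted representations are represented by a $\Z$-graded $R$-algebra $S$ with $S_0=R$, which is generated by the finite $R$-modules $S_2$ and $S_{-2}$. We have $\fX=[\Spec S/\mathbb{G}_m]$ and $\fV=S(1)\oplus S(-1)$, and the action of $E$ on $\fV$ is an isomorphism
\[
E\simeq\End_\fX(\fV)=\begin{pmatrix}R&S_2\\S_{-2}&R\end{pmatrix}.
\]
\end{proposition}

The kernel of the map $S\to k$ classifying $\bar\rho$ is $\fn=\fm\oplus\bigoplus_{d\neq0}S_d$. It contains every proper graded ideal. Let $\hS$ be the $\fn$-adic completion of $S$. A nonzero finitely generated graded module has nonzero completion, so exactness of a complex of such modules can be tested over $\hS$.

\subsection{Ring-theoretic properties}

Let $R^\square$ be the framed deformation ring of $\bar\rho$ with determinant $\varepsilon$. The following is the special case $d=2$, $F=\Q_3$ of a theorem about all $d$-dimensional representations of $p$-adic fields $F$. The integrality of deformation rings in the present case goes back to \cite{Boc}.

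\begin{theorem}[{\cite[Theorem 1.5]{BIP}}]\label{thm:BIP}
The ring $R^\square$ is an $\cO$-flat complete intersection domain of dimension $7$.
\end{theorem}

\begin{corollary}\label{cor:S}
The ring $\hS$ is a complete intersection of dimension $5$, and the $k$-vector space $\fn/(\varpi,\fn^2)$ has dimension $6$. The ring $S$ is an $\cO$-flat Cohen--Macaulay domain.
\end{corollary}

\begin{proof}
Consider a lift of $\bar\rho$ with determinant $\varepsilon$ to an artinian local ring. The images of $e_1$ and $e_2$ are lines with unique generators of the form $(1,t_1)$ and $(t_2,1)$, with $t_1,t_2$ in the maximal ideal. In this basis the lift is adapted. Hence $R^\square\simeq\hS\llbracket t_1,t_2\rrbracket$, and $\hS$ is an $\cO$-flat complete intersection domain of dimension $5$.

The tangent space of $R^\square/\varpi$ is $Z^1(\Gamma,\ad^0\bar\rho)$. We have $\ad^0\bar\rho=1\oplus\omega\oplus\omega$, and both $H^1(\Gamma,1)$ and $H^1(\Gamma,\omega)$ have dimension $2$. The coboundaries have dimension $2$. So this tangent space has dimension $8$, and that of $\hS/\varpi$ has dimension $6$.

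The associated primes of $S$ are graded and so lie in $\fn$. Therefore $S$ embeds in $S_\fn\subset\hS$ and is an $\cO$-flat domain. It is Cohen--Macaulay because $S_\fn$ is \cite[Exercise 2.1.27]{BH}.
\end{proof}

In particular $R$ is a domain, and $E$ has no $\cO$-torsion.

\section{Representation theory of the Steinberg block}

\subsection{Preliminaries}\label{sec:PT}

Let $\Mod_{G/Z}(\cO)^\fB$ be the category of locally finite smooth representations of $G/Z$ on $\cO$-torsion modules whose irreducible subquotients lie in $\fB$. Let $\fC$ be its Pontryagin dual category, which is where the objects $P_\pi$ live. The functor $\Hom(P,-)$ is an equivalence from $\fC$ to compact right $\tE$-modules. Dually, $\Mod_{G/Z}(\cO)^\fB$ is equivalent to the category $\LMod_{\mathrm{disc}}(\tE)$ of discrete left modules; see \cite[Proposition 5.45]{Pas13} and \cite[\S4.1]{JNW}.

\begin{proposition}[{\cite[Theorem 11.4]{Pas10}}]\label{prop:ext1}
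For $\tau,\pi\in\fB$, the dimension of $\Ext^1(\tau,\pi)$ in the category of smooth $k$-representations of $G/Z$ is
\begin{itemize}
\item $2$, if $(\tau,\pi)$ is $(1,\Sp)$ or $(\omega,\Spw)$;
\item $1$, if $\tau\in\{\Sp,\Spw\}$ and $\pi\in\{1,\omega\}$;
\item $0$ otherwise.
\end{itemize}
\end{proposition}

\begin{theorem}[Pa\v{s}k\={u}nas--Tung]\label{thm:PT}\leavevmode
\begin{enumerate}[(a)]
\item There is a homomorphism from $R$ to the center of $\fC$, and it makes $\tE$ a finite $R$-module.
\item Colmez's functor induces an isomorphism of $R$-algebras from the maximal $\cO$-torsion-free quotient of $E$ to $(\tE')^{\op}$.
\item If $M\in\fC$ and $M/\varpi M$ has finite length, then $\Hom(M,P)=0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorems 1.2--1.4]{PT}, with (b) in the form explained in \S1.1 there. Part (c) is \cite[Proposition 4.3]{PT}.

Since $E$ has no $\cO$-torsion, (b) gives $E\simeq(\tE')^{\op}$. We take $e_1$ and $e_2$ to be the idempotents corresponding to $P_\Spw$ and $P_\Sp$. Proposition \ref{prop:moduli} then gives identifications
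\begin{equation}\label{eq:corner}
\End(P_\Spw)=\End(P_\Sp)=R,\qquad \Hom(P_\Spw,P_\Sp)=S_2,\qquad \Hom(P_\Sp,P_\Spw)=S_{-2},
\end{equation}
under which composition is multiplication in $S$.

\subsection{The quiver}

Let $\fr$ be the radical of $\tE$, so that $\tE/\fr=k^4$. The component of $\fr/(\fr^2+\varpi\tE)$ belonging to $\Hom(P_\tau,P_\pi)$ is dual to $\Ext^1(\pi^\vee,\tau^\vee)=\Ext^1(\tau,\pi)$, computed over $k$. Lifting bases and using Proposition \ref{prop:ext1}, we obtain eight elements of $\fr$, which we call the \emph{arrows}:
\begin{align*}
\alpha&:P_\Spw\to P_1,&\beta&:P_\Sp\to P_1,&\gamma_0,\gamma_1&:P_1\to P_\Sp,\\
\alpha'&:P_\Sp\to P_\omega,&\beta'&:P_\Spw\to P_\omega,&\gamma_0',\gamma_1'&:P_\omega\to P_\Spw.
\end{align*}
Any choice of lifts will do.

\begin{lemma}\label{lem:arrows}
Every morphism $P_\tau\to P_\pi$ can be written in both of the forms
\[
\lambda+\sum_{a\text{ with target }P_\pi}a\circ\varphi_a
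\qquad\text{and}\qquad
\lambda'+\sum_{a\text{ with source }P_\tau}\psi_a\circ a .
\]
Here $a$ runs over arrows, and $\lambda,\lambda'\in\cO$ are scalars which are absent if $\tau\neq\pi$.
\end{lemma}

\begin{proof}
Nakayama's lemma gives $\fr=\varpi\tE+\sum_a a\tE$. The compact $\cO$-module $\tE/\sum_a a\tE$ is therefore generated by the four idempotents $\mathrm{id}_{P_\pi}$ modulo $\varpi$, and hence is generated by them. This gives the first form. Left ideals give the second.
\end{proof}

Using \eqref{eq:corner}, define for $i=0,1$
\[
b_i=\gamma_i\alpha\in S_2,\qquad x_i=\gamma_i\beta\in\fm,\qquad
c_i=\gamma_i'\alpha'\in S_{-2},\qquad y_i=\gamma_i'\beta'\in\fm,
\]
and let $\fb=(b_0,b_1)$ and $\fc=(c_0,c_1)$ be the resulting ideals of $S$.

Our hypotheses are unchanged if we exchange $1$ with $\omega$, $\Sp$ with $\Spw$, and primed with unprimed arrows, and reverse the grading of $S$. This exchanges $(b_i,x_i)$ with $(c_i,y_i)$. We refer to it as \emph{symmetry}.

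\subsection{Equations for the stack}

\begin{lemma}\label{lem:generators}
We have $S_2=Rb_0+Rb_1$ and $S_{-2}=Rc_0+Rc_1$. The elements $x_0,x_1,b_0,b_1,c_0,c_1$ form a basis of $\fn/(\varpi,\fn^2)$, and so do $y_0,y_1,b_0,b_1,c_0,c_1$.
\end{lemma}

\begin{proof}
The arrows with target $P_\Sp$ are the $\gamma_i$, and those with target $P_1$ are $\alpha$ and $\beta$. Two applications of Lemma \ref{lem:arrows} to a morphism with target $P_\Sp$ give
\[
S_2=\sum_i(b_iR+x_iS_2),\qquad R=\cO+\sum_i(b_iS_{-2}+x_iR).
\]
By Nakayama's lemma the $b_i$ generate $S_2$, and by symmetry the $c_i$ generate $S_{-2}$. The second equality shows that $\fm=(\varpi,x_0,x_1)+S_2S_{-2}$. So $\fn$ is generated by $\varpi$ and the six elements $x_i,b_i,c_i$. These form a basis by Corollary \ref{cor:S}. Symmetry gives the last claim.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:relation}
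In $S$ we have $b_0x_1=b_1x_0$ and $c_0y_1=c_1y_0$.
\end{proposition}

\begin{proof}
The element $x_0\in R$ acts on $P_1$ through the center of $\fC$. By Lemma \ref{lem:arrows} there are $\lambda\in\cO$, $u:P_1\to P_\Spw$ and $v:P_1\to P_\Sp$ such that
\begin{equation}\label{eq:key}
(x_0-\lambda)\,\mathrm{id}_{P_1}=\alpha u+\beta v .
\end{equation}
Put $q=x_0-\lambda-u\alpha\in R$ and $s=v\alpha\in S_2$. Composing \eqref{eq:key} with $\gamma_i$ on the left and with $\alpha$ on the right, we find
\[
q\,b_i=s\,x_i\qquad(i=0,1).
\]
It follows that $q(b_0x_1-b_1x_0)=0$. By Lemma \ref{lem:arrows} again, $u\in S_{-2}\gamma_0+S_{-2}\gamma_1$, so $u\alpha\in S_{-2}S_2\subset\fn^2$. But $x_0\notin\cO+\fn^2$ by Lemma \ref{lem:generators}. Hence $q\neq0$, and the first relation follows because $S$ is a domain. The second follows by symmetry.
\end{proof}

By Lemma \ref{lem:generators} there is a surjection
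\[
A=\cO\llbracket X_0,X_1,B_0,B_1,C_0,C_1\rrbracket\longrightarrow\hS
\]
sending $X_i,B_i,C_i$ to $x_i,b_i,c_i$. Choose lifts $Y_i\in A$ of the $y_i$. Then $Y_i,B_i,C_i$ are also power series coordinates on $A$, so the symmetry is preserved. Put
\[
f=B_0X_1-B_1X_0,\qquad g=C_0Y_1-C_1Y_0 .
\]

\begin{corollary}\label{cor:presentation}
We have $\hS=A/(f,g)$, and $f,g$ is a regular sequence in either order.
\end{corollary}

\begin{proof}
Let $K$ be the kernel of $A\to\hS$. Since $A$ is regular of dimension $7$ and $\hS$ is a complete intersection of dimension $5$, the ideal $K$ has height $2$ and is generated by two elements. By Lemma \ref{lem:generators} it lies in $(\varpi)+\fm_A^2$. Taking quadratic terms modulo $\varpi$ therefore defines a linear map from $K/\fm_AK$ to quadratic forms over $k$.

Proposition \ref{prop:relation} says that $f,g\in K$. Their quadratic terms are linearly independent: that of $g$ is nonzero and lies in $(C_0,C_1)$, while that of $f$ does not lie in this ideal. So $f$ and $g$ generate $K$, and they form a regular sequence because $K$ has height $2$.
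\end{proof}

\section{The tensor kernel}

\subsection{The sheaf}

\begin{definition}
For a direct summand $Q$ of $P$, let $\fW(Q)$ be the quotient of the finitely generated graded $S$-module $\fV\otimes_{\tE'}\Hom(Q,P')$ by its $R$-torsion. Put $\fW^\pi=\fW(P_\pi)$, so that $\fW=\fW(P)=\bigoplus_\pi\fW^\pi$.
\end{definition}

Precomposition makes $Q\mapsto\fW(Q)$ a contravariant $R$-linear functor, whose effect on morphisms we write as $\varphi\mapsto\varphi^*$. As $S$ is a domain, we have
\[
\fW(P')=\fV,\qquad \fW^{\Spw}=S(1),\qquad \fW^{\Sp}=S(-1).
\]
On morphisms between summands of $P'$ the functor is given by \eqref{eq:corner}.

\begin{lemma}\label{lem:fromV}
Every morphism $\fV\to\fW(Q)$ has the form $\varphi^*$ for some $\varphi:Q\to P'$.
\end{lemma}

\begin{proof}
Since $\fV$ is projective, such a morphism lifts to $\fV\otimes_{\tE'}\Hom(Q,P')$. The functor $\Hom_\fX(\fV,-)$ is exact and commutes with direct sums, and $\End_\fX(\fV)=(\tE')^{\op}$. Hence $\Hom_\fX(\fV,\fV\otimes_{\tE'}M)=M$ for every left $\tE'$-module $M$. Take $M=\Hom(Q,P')$.
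\end{proof}

The arrows at $P_1$ induce maps
\[
S(-1)^{\oplus2}\xrightarrow{\ \sigma=(\gamma_0^*,\gamma_1^*)\ }\fW^1\xrightarrow{\ \iota=(\alpha^*,\beta^*)\ }S(1)\oplus S(-1)=\fV,
\qquad\text{with}\quad
\iota\sigma=\Phi=\begin{pmatrix}b_0&b_1\\x_0&x_1\end{pmatrix}.
\]

\begin{proposition}\label{prop:image}
The map $\sigma$ is surjective and $\iota$ is injective, so $\fW^1$ is the image of $\Phi$. Moreover $\alpha^*$ is an isomorphism from $\fW^1$ onto $\fb(1)\subset S(1)$. Symmetrically, $\fW^\omega\simeq\fc(-1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:arrows}, $\Hom(P_1,P')=\tE'\gamma_0+\tE'\gamma_1$, so $\sigma$ is surjective. By \eqref{eq:key}, the kernel of $\iota$ is killed by the nonzero element $x_0-\lambda$ of $R$. It vanishes because $\fW^1$ is torsion-free.

The map $\alpha^*$ is the first component of $\iota$, so its image is $\fb(1)$. By Proposition \ref{prop:relation}, each $(w,w')$ in the image of $\Phi$ satisfies $b_0w'=x_0w$. Since $b_0\neq0$ and $S$ is a domain, $w=0$ implies $w'=0$. Thus $\alpha^*$ is injective.
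\end{proof}

\subsection{A periodic resolution}

Let $\Psi=\left(\begin{smallmatrix}x_1&-b_1\\-x_0&b_0\end{smallmatrix}\right)$ be the adjugate of $\Phi$. Since $\det\Phi=0$, we obtain a doubly infinite complex of graded free modules
\[
T_\bullet:\qquad\cdots\xrightarrow{\Phi}S(-1)\oplus S(-3)\xrightarrow{\Psi}S(-1)^{\oplus2}\xrightarrow{\Phi}S(1)\oplus S(-1)\xrightarrow{\Psi}\cdots,
\]
with $T_0=S(-1)^{\oplus2}$, $T_{-1}=\fV$ and $T_{i+2}=T_i(-2)$.

\begin{proposition}\label{prop:exact}
The complex $T_\bullet$ is exact, so that $T_{\geq0}$ is a projective resolution of $\fW^1$. If $\pi\neq1$, then $\Hom_\fX(T_\bullet,\fW^\pi)$ is exact as well.
\end{proposition}

\begin{proof}
We recall the basic property of matrix factorizations \cite{Eis}. Suppose that $f$ is a nonzerodivisor in a commutative ring $D$, and that $U,V$ are square matrices over $D$ with $UV=VU=f$. Then the periodic complex over $D/f$ with differentials $U,V$ is exact. Indeed, $Um=fm'$ gives $fm=fVm'$, and so $m=Vm'$.

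Lift $\Phi$ and $\Psi$ to $A$ by replacing $x_i,b_i$ with $X_i,B_i$. These lifts form a factorization of $f$, and so do their transposes. We apply the above to two rings.
\begin{itemize}
\item For $D=A/(g)$, Corollary \ref{cor:presentation} says that $f$ is a nonzerodivisor and $D/f=\hS$.
\item For $D=A/(C_0,C_1)$, the element $f$ is nonzero in the domain $D$. Here $D/f=\hS/\fc\hS$, because $g\in(C_0,C_1)$.
\end{itemize}
Exactness can be tested after completion, so $T_\bullet$, $\Hom_S(T_\bullet,S)$ and $\Hom_S(T_\bullet,S/\fc)$ are exact. Hence $\Hom_S(T_\bullet,\fc)$ is exact. For $\pi\neq1$ the module $\fW^\pi$ is $S(1)$, $S(-1)$ or $\fc(-1)$, and we conclude by taking graded pieces.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $\pi\neq1$. Then $\Ext^i_\fX(\fW^1,\fW^\pi)=0$ for $i>0$, and every morphism $h:\fW^1\to\fW^\pi$ factors through $\iota:\fW^1\to\fV$.
\end{corollary}

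\begin{proof}
The first claim is the exactness of $\Hom_\fX(T_\bullet,\fW^\pi)$ at $T_i$ for $i>0$. For the second, $h\sigma:T_0\to\fW^\pi$ is a cocycle. By exactness at $T_0$ it equals $h'\Phi=h'\iota\sigma$ for some $h':\fV\to\fW^\pi$. As $\sigma$ is surjective, $h=h'\iota$.
\end{proof}

\subsection{The endomorphism algebra}

\begin{theorem}\label{thm:end}
The map $\tE^{\op}\to\End_\fX(\fW)$, $\varphi\mapsto\varphi^*$, is an isomorphism of $R$-algebras.
\end{theorem}

\begin{proof}
For surjectivity we show that every $h:\fW^\tau\to\fW^\pi$ is induced by a morphism $P_\pi\to P_\tau$. If $\tau$ is $\Sp$ or $\Spw$, this is Lemma \ref{lem:fromV}. By symmetry it remains to treat $\tau=1$.

If $\pi\neq1$, write $h=h'\iota$ by Corollary \ref{cor:extend}. The map $\iota$ is induced by $(\alpha,\beta):P'\to P_1$, and $h'$ is induced by a morphism $P_\pi\to P'$ by Lemma \ref{lem:fromV}. So $h$ is induced by their composite.

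If $\pi=1$, apply Corollary \ref{cor:extend} to $\alpha^*h:\fW^1\to S(1)$. This gives
\[
\alpha^*h=r\alpha^*+s\beta^*\qquad\text{with }r\in R,\ s\in S_2.
\]
By Lemma \ref{lem:generators} we have $s=\gamma\alpha$ for some $\gamma\in R\gamma_0+R\gamma_1$. Then $\alpha^*h=\alpha^*(r+\gamma^*\beta^*)$. Since $\alpha^*$ is injective, $h=(r+\beta\gamma)^*$.

For injectivity, let $N\subset\tE$ be the kernel. Let $e\in\tE$ be the projector onto $P'$, and put $J=\tE e\tE$. The map is injective on $e\tE e=\tE'$, so $eNe=0$ and hence $JNJ=0$. Every arrow lies in $J$, so $\tE/J$ is finite over $\cO$ by Lemma \ref{lem:arrows}. Let $\fa$ be the kernel of $R\to\tE/J$. Then $R/\fa$ is finite over $\cO$, and therefore so is $R/\fa^2$. The finite $R$-module $N$ is killed by $\fa^2$, so it too is finite over $\cO$. As a closed right ideal of $\tE$, it corresponds to a subobject $M\subset P$ with $M/\varpi M$ of finite length. Theorem \ref{thm:PT}(c) gives $M=0$.
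\end{proof}

\subsection{Higher Ext groups}

\begin{theorem}\label{thm:ext}
The sheaf $\fW$ is maximal Cohen--Macaulay, and $\Ext^i_\fX(\fW,\fW)=0$ for $i>0$.
\end{theorem}

\begin{proof}
The summands $\fW^\Sp$ and $\fW^\Spw$ are free. By symmetry it is enough to show that $\fW^1$ is maximal Cohen--Macaulay and that $\Ext^i_\fX(\fW^1,\fW^\pi)=0$ for all $\pi$ and all $i>0$.

The exact complex $T_\bullet$ exhibits $\fW^1$ as an $n$-th syzygy for every $n$. Since $S$ is Cohen--Macaulay, $\fW^1$ is maximal Cohen--Macaulay.

Corollary \ref{cor:extend} gives the vanishing for $\pi\neq1$. For $\pi=1$ we use the exact sequence
\[
0\to\fW^1\xrightarrow{\alpha^*}S(1)\to(S/\fb)(1)\to0 .
\]
The ideal $\fb$ contains $S_2$, and hence all $S_d$ with $d>0$. So $(S/\fb)(1)$ vanishes in positive degrees. On the other hand, $T_i$ is generated in positive degrees for $i\geq0$. Thus $\Ext^i_\fX(\fW^1,(S/\fb)(1))=0$ for all $i\geq0$. For $i>0$ we obtain $\Ext^i_\fX(\fW^1,\fW^1)\simeq\Ext^i_\fX(\fW^1,S(1))=0$.
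\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The categorical correspondence}

The passage from Theorem \ref{thm:main} to Corollary \ref{cor:main} is formal, and we include it for completeness. It follows \cite[\S4.2]{JNW}, with the observation of \cite[\S5.4]{Dowd} that a \v{C}ech complex can replace the hypothesis of finite global dimension.

\subsection{Discrete modules}

Since $\tE$ is finite over $R$, it is noetherian, and its discrete modules are the $\fm$-power torsion modules.

\begin{lemma}\label{lem:disc}
The functor $\cD(\LMod_{\mathrm{disc}}(\tE))\to\cD(\LMod(\tE))$ is fully faithful.
\end{lemma}

\begin{proof}
Its right adjoint is the derived functor of $\Gamma_\fm(M)=M[\fm^\infty]$, and we must show that the unit is an isomorphism. Let $\check C=\bigotimes_j(R\to R[1/z_j])$, where the $z_j$ are finitely many generators of $\fm$.

Let $I$ be an indecomposable injective $\tE$-module and let $z\in R$. If $z$ is injective on $I$, then $zI$ is a direct summand, so $z$ is bijective. Otherwise $I[z]$ is essential in $I$. For finitely generated $I'\subset I$ we have $z^nI'\cap I[z]=0$ when $n$ is large, so in this case $z$ is locally nilpotent. It follows that $\Gamma_\fm(I)\to\check C\otimes_RI$ is a quasi-isomorphism. The same is true for every injective module, since it is a direct sum of indecomposable ones.

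Now let $M$ be a complex of discrete modules, and let $M\to I^\bullet$ be a K-injective resolution with injective terms. As $\check C$ is a bounded complex of flat modules, both $\Gamma_\fm(I^\bullet)$ and $M=\check C\otimes_RM$ map quasi-isomorphically to $\check C\otimes_RI^\bullet$. So the unit $M\to\Gamma_\fm(I^\bullet)$ is a quasi-isomorphism.
\end{proof}

\subsection{The embedding}

\begin{theorem}\label{thm:embedding}
The functor $F=\fW\otimes^L_{\tE}-$ induces a fully faithful embedding
\[
\cD(\Mod_{G/Z}(\cO)^\fB)\simeq\cD(\LMod_{\mathrm{disc}}(\tE))\longrightarrow\IndCoh(\fX),
\]
and the objects in its image have $\fm$-power torsion cohomology. The same holds for every Steinberg block of $\GL_2(\Q_3)$, with any central character.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the exact functor $F:\Perf(\tE)\to\cD^b(\mathrm{Coh}(\fX))$ induces isomorphisms $\Hom(\tE,\tE[i])\simeq\Hom(\fW,\fW[i])$ for all $i\in\Z$. Since $\tE$ generates $\Perf(\tE)$ under shifts, cones and retracts, $F$ is fully faithful. So is its ind-extension $\cD(\LMod(\tE))\to\IndCoh(\fX)$. Now apply Lemma \ref{lem:disc}. The functor is $R$-linear and preserves colimits, so for a complex $M$ of discrete modules and $z\in\fm$ we have $F(M)[1/z]=F(M[1/z])=0$.

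A general Steinberg block is $\fB\otimes\chi$, with a central character $\zeta$ lifting $\chi^2$. As $p$ is odd, $\zeta$ has a square root lifting $\chi$. Twisting by it on both sides reduces us to the case just treated.
\end{proof}

\end{document}
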